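\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\title{Densities of the martingale limit\\ for supercritical branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the martingale limit of a supercritical Galton--Watson process. We determine which functions on a compact subinterval of $(0,\infty)$ are restrictions of the density of $W$ for some offspring distribution. They are exactly the strictly positive functions with more than two derivatives in $L^1$ whose mass and first moment are less than one. For a given small value exponent $\alpha$, the critical order of smoothness is $2+\alpha$. In particular, the density is always continuously differentiable on $(0,\infty)$.
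\end{abstract}

\noindent\textbf{Keywords:} Besov space; density; immigration; small value probability; supercritical Galton--Watson branching process.

\section{Introduction and main results}

The limit law of a normalized supercritical branching process is specified by a functional equation that can seldom be solved. Research has therefore concentrated on its tails, notably on its small value probabilities. A more basic question is what such a law can look like at all. Chu, Li and Ren \cite{CLR} motivate their work on small values by pointing out that it is unknown which densities can occur.

This paper answers that question on compact subintervals of $(0,\infty)$ by a necessary and sufficient condition. We first fix notation and recall what is known.

Let $(Z_n)$ be a Galton--Watson process with $Z_0=1$, a non-constant offspring variable $X$, probabilities $p_k=\P(X=k)$ and generating function $f$. We always assume
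\begin{equation}\label{KS}
1<m:=\E X<\infty,\qquad \E(X\log^+X)<\infty .
\end{equation}
By the Kesten--Stigum theorem \cite{KS}, $m^{-n}Z_n$ converges to a limit $W$ with $\E W=1$. Let $\rho$ be the extinction probability, and define $\alpha\in(0,\infty]$ by $f'(\rho)=m^{-\alpha}$. The value $\alpha=\infty$ corresponds to $p_0=p_1=0$.

\begin{theorem}[Athreya and Ney \cite{AN}, Dubuc \cite{D}, Biggins and Bingham \cite{BB}]\label{old}
\textup{(a)} On $(0,\infty)$, $W$ has a continuous and strictly positive density $w$.

\textup{(b)} If $p_0=0<p_1$, there is a continuous function $V>0$ with $V(mx)=V(x)$ such that $w(x)=x^{\alpha-1}(V(x)+o(1))$ as $x\to0^+$.
\end{theorem}

The classical regularity argument \cite{A,AN,D} uses the fact that the derivative of the characteristic function of $W$ is $O(|\xi|^{-1-\alpha})$. This gives local H\"older regularity of every order below $\alpha$; see Liu \cite{L} for related Fourier estimates. Explicit densities are known in a few cases \cite{Har,Ham}. The behaviour at zero has been described in much more detail by Fleischmann and Wachtel \cite{FW} and by Kutsenko \cite{K1,K3}, and with immigration in \cite{CLR,S,K2}. All of these results start from a given offspring law. We know of no earlier work that finds the optimal regularity under \eqref{KS}, or that realizes a general prescribed function as a density.

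For $s>0$, let $B^s$ be the Besov space $B^s_{1,\infty}(\R)$. It consists of the integrable functions whose differences of order $k>s$ and step $y$ have $L^1$ norm $O(|y|^s)$. Let $B^s(I)$ be the space of restrictions to $I$. Lying in $B^s(I)$ for some $s>2$ is the same as lying in the Sobolev space $W^{s,1}(I)$ for some $s>2$. We call a continuous function $u$ on $I$ \emph{admissible} if
\[
u>0\ \text{ on } I,\qquad \int_I u(x)\,dx<1,\qquad \int_I xu(x)\,dx<1 .
\]

\begin{theorem}\label{main}
Let $I\subset(0,\infty)$ be a compact interval of positive length.

\textup{(a)} For every offspring law satisfying \eqref{KS}, the restriction $w|_I$ is admissible and belongs to $B^s(I)$ for all $s<2+\alpha$.

\textup{(b)} Let $0<\alpha<\infty$ and $s>2+\alpha$, and let $u\in B^s(I)$ be admissible. Then there is an offspring law satisfying \eqref{KS}, with $p_0=0$ and $p_1=m^{-\alpha}$, such that $w=u$ on $I$.

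\textup{(c)} A function $u$ on $I$ equals $w|_I$ for some offspring law satisfying \eqref{KS} if and only if $u$ is admissible and belongs to $B^s(I)$ for some $s>2$.
\end{theorem}

Part (c) follows from (a) and from (b) with $\alpha<s-2$. The equality in (b) is exact. For instance, $w$ can be constant on $I$, or can agree on $I$ with any positive smooth probability density on $(0,\infty)$ of mean one.

Since $B^s\subset C^{s-1}$ for non-integer $s>1$, part (a) gives H\"older regularity of every order below $1+\alpha$. This is one full derivative beyond the classical bound, with no additional assumption. It is optimal for every finite $\alpha$: apply (b) to $c(1+|x-x_0|^{1+\alpha+\eps})$. We do not decide the endpoint $s=2+\alpha$ for fixed $\alpha$. Part (b) cannot extend to intervals reaching zero, by Theorem \ref{old}(b). At zero, the extra derivative has the following consequence.

\begin{cor}\label{cor}
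If $p_0=0<p_1$, then $V$ is locally in $B^s$ for all $s<2+\alpha$, and
\[
w'(x)=\bigl(x^{\alpha-1}V(x)\bigr)'+o(x^{\alpha-2})\qquad\text{as }x\to0^+ .
\]
\end{cor}

Section \ref{approach} explains the method and states a regularity theorem for processes with immigration. Part (a) and the corollary are proved in Section \ref{reg}, and part (b) in Sections \ref{family}--\ref{fixed}.

\section{Our approach}\label{approach}

We write $\hat\mu(\xi)=\int e^{i\xi x}\mu(dx)$ and $\varphi(\xi)=\E e^{i\xi W}$. The symbols $S(k),S_1(k),\dots$ denote independent sums of $k$ independent copies of $W$.

Let $(\cZ_n)$ be the process with i.i.d.\ immigration $Y_0,Y_1,\dots$ and $\cZ_0=Y_0$. Put $q_k=\P(Y=k)$ and $h(z)=\E z^Y$. If $\E\log^+Y<\infty$, then $m^{-n}\cZ_n$ has a finite limit $\cW$. We use the decomposition of \cite{CLR}, which builds on the branching tree method of \cite{MO}:
\begin{equation}\label{dec}
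\cW\stackrel d= m^{-n}S(\cZ_n)+\sum_{l>n}m^{-l}S_l(Y_l).
\end{equation}

Immigration enters our problem through size biasing, as in \cite{LPP}. Let $W^*$ have the density $w^*(x)=xw(x)$, and let $\P(Y^*=k)=(k+1)p_{k+1}/m$. Differentiating $\varphi(\xi)=f(\varphi(\xi/m))$ and iterating gives, with $h=f'/m$,
\begin{equation}\label{spine}
\psi(\xi):=\E e^{i\xi W^*}=-i\varphi'(\xi)=\prod_{n\ge1}h\bigl(\varphi(\xi/m^n)\bigr).
\end{equation}
Thus $W^*$ is distributed as $\sum_{n\ge1}T_n$, where $T_n=m^{-n}S_n(Y^*_n)$. Equivalently, $mW^*$ is the limit $\cW$ for the immigration law $Y^*$. Put
\[
\pi(x)=\P(Y^*\ge x),\qquad \sigma(k)=\max\{1,k\pi(k)\}.
\]

\begin{theorem}\label{imm}
Assume \eqref{KS}, $p_0=0$, $q_0<1$ and $\E\log^+Y<\infty$, and let $\tau=|\log q_0|/\log m\in(0,\infty]$. Suppose that $\E(Y/\sigma(Y))^\beta<\infty$ for some $\beta\in(0,1)$. Then, for $0<s<\tau+\beta$ and $\chi\in C_c^\infty(0,\infty)$, the law of $\cW$ multiplied by $\chi$ belongs to $B^s$. Its norm is bounded uniformly if any independent number of individuals is added to generation zero.
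\end{theorem}

The exponent $2+\alpha$ arises as follows. A feature of width $\delta$ in $w^*$, at a distance of order one from zero, requires two things. First, immigration must be nearly absent until time $\log_m(1/\delta)$, which costs $\delta^{1+\alpha}$. Second, a very large family must arrive later. Families of size at least $k$ have probability $\pi(k)$, but they also spread $S(k)/k$ over a width of at least order $\pi(k)$. So the families that are sharp enough have probability at most of order $\delta$.

For part (b) we use this mechanism as a control. The part of $u$ at frequency $2^j$ is deconvolved by $w^*$ and encoded in the probabilities of families of size about $2^{Aj}$, for a large constant $A$. The weights are made nonnegative at no cost in the exponent. A fixed point argument then removes all the errors.

Fix a smooth even function $\vartheta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $\Delta_0$ and $\Delta_l$, $l\ge1$, be the Fourier multipliers $\vartheta(\xi)$ and $\vartheta(2^{-l}\xi)-\vartheta(2^{1-l}\xi)$. We use the norm $\|g\|_{B^s}=\sup_l2^{ls}\|\Delta_lg\|_1$, where $\|\cdot\|_1$ also denotes total variation. The following facts are standard \cite{T}.
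\begin{itemize}
\item Multiplication by a test function is bounded on $B^s$.
\item For $s<s'$, a bounded subset of $B^{s'}$ with supports in a fixed compact set is relatively compact in $B^s$.
\item If $\|g_j^{(i)}\|_1\le2^{j(i-s)}$ for $i=0$ and for one integer $i>s$, then $\|\sum_jg_j\|_{B^s}\le C$.
\end{itemize}

\begin{lem}\label{loc}
Let $\chi$ be smooth and supported in a compact interval $J$. If $\|\mu\|_1\le1$ and $\|\Delta_l\mu\|_{L^1(J)}\le2^{-ls}$ for all $l$, then $\|\chi\mu\|_{B^s}\le C(\chi,s)$.
\end{lem}

\begin{proof}
The terms $\chi\Delta_l\mu$ with $l\ge k-3$ contribute $O(2^{-ks})$ to $\|\Delta_k(\chi\mu)\|_1$. The sum of the other $\Delta_l\mu$ has bounded $L^1$ norm and spectrum in $|\xi|\le2^{k-3}$. In its contribution, $\chi$ may therefore be replaced by $\sum_{l\ge k-2}\Delta_l\chi$. The supremum of this function decays faster than any power of $2^{-k}$.
\end{proof}

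\section{Proof of Theorem \ref{main}: Regularity}\label{reg}

We begin by showing that large families smooth their own contribution.

\begin{lem}\label{self}
If $p_0=0$, there are $c,C>0$ such that
\[
|\varphi(\xi)|\le\min\{e^{-c},C|\xi|^{-c}\}\quad(|\xi|\ge1),\qquad
|\varphi(\xi)|\le e^{-c|\xi|\pi(1/|\xi|)}\quad(0<|\xi|\le1).
\]
\end{lem}

\begin{proof}
Since $W$ has a density, $|\varphi|<1$ away from zero. The first bound follows from $|\varphi(m\xi)|\le f(|\varphi(\xi)|)$, because $f(z)/z$ is nondecreasing and less than one on $(0,1)$.

For the second bound we may assume that $x=1/|\xi|$ is large. Consider the events
\[
\Bigl\{\tfrac14xm^{n-1}\le Y_n^*<\tfrac14xm^n,\quad \tfrac12\le \frac{S_n(Y_n^*)}{Y_n^*}\le2,\quad \sum_{l\ne n}T_l<\frac{x}{8m}\Bigr\},\qquad n\ge1 .
\]
On the $n$th event, $T_n\in[x/(8m),x/2]$. Hence the events are disjoint, and each implies $W^*\in[x/(8m),x]$. By the law of large numbers and independence, their probabilities add up to at least $\pi(x/4)/4$. It follows that $\P(x/(8m)\le W\le x)\ge\pi(x)/(4x)$.

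Let $W'$ be an independent copy of $W$. Restricting to the last event and to $W'\le x/(16m)$, we obtain
\[
1-|\varphi(\xi)|^2=\E\bigl(1-\cos\xi(W-W')\bigr)\ge c\,\pi(x)/x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{imm}]
We split the law into a smooth part and a part of small mass, in the spirit of \cite{DR}. Let $\chi$ be supported in $J=[a,b]\subset(0,\infty)$. Fix a small $\eps>0$ and a large integer $K$. For large $l$ put
\[
\delta=2^{-l},\qquad n_0=\lfloor(1-\eps)\log_m(1/\delta)\rfloor,
\]
and consider the event
\[
B=\{\cZ_{n_0}<K\}\cap\{\sigma(Y_n)<m^n\delta^{1-2\eps}\text{ for all }n>n_0\}.
\]

Given $\cZ_{n_0}$ and $(Y_n)_{n>n_0}$, the characteristic function of $\cW$ is, by \eqref{dec},
\[
\varphi(\xi/m^{n_0})^{\cZ_{n_0}}\prod_{n>n_0}\varphi(\xi/m^n)^{Y_n}.
\]
We claim that off $B$ this is $O(\delta^{s+1})$ for $1/2\le\delta|\xi|\le2$. If $\cZ_{n_0}\ge K$, the first factor is $O(\delta^{c\eps K})$, which suffices for large $K$. Otherwise some $Y_n=k$ with $n>n_0$ has $\sigma(k)\ge m^n\delta^{1-2\eps}>\delta^{-\eps}$. Then $\sigma(k)=k\pi(k)$ and $k>\delta^{-\eps}$. If $|\xi|\ge m^n$, the $n$th factor is at most $e^{-ck}$. If $|\xi|<m^n$, then $k\pi(k)|\xi|/m^n\ge\delta^{-2\eps}/2>1$. Thus $m^n/|\xi|\le k$, and Lemma \ref{self} bounds the factor by $\exp(-c\delta^{-2\eps}/2)$. This proves the claim.

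The kernel of $\Delta_l$ decays rapidly on the scale $\delta$. So the law $\mu$ of $\cW$ satisfies
\[
\|\Delta_l\mu\|_{L^1(J)}\le C\delta^s+C\,\P(B,\ \cW\ge a/2).
\]
Bound the indicator of $\{\cW\ge a/2\}$ by a constant times the sum of the terms of \eqref{dec}, each truncated at one. Jensen's inequality, independence and $\min(1,y)\le y^\beta$ give
\begin{align*}
\P(B,\ \cW\ge a/2)
&\le C\,\P(\cZ_{n_0}<K)\Bigl(Km^{-n_0}+\E\sum_{n:\,m^n>\sigma(Y)\delta^{2\eps-1}}(Y/m^n)^\beta\Bigr)\\
&\le C\,\P(\cZ_{n_0}<K)\,\delta^{\beta(1-2\eps)} .
\end{align*}
As $p_0=0$, the event $\{\cZ_{n_0}<K\}$ forces fewer than $K$ of $Y_0,\dots,Y_{n_0}$ to be nonzero. Its probability is at most $(n_0+2)^Kq_0^{n_0-K}\le C\delta^{\tau(1-2\eps)}$, and it is zero if $q_0=0$. Take $\eps$ small and apply Lemma \ref{loc}. Additional ancestors do not affect any of these bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
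Admissibility follows from Theorem \ref{old}(a) and $\E W=1$. The Harris--Sevastyanov transformation \cite{Har,AN} preserves $m$, $\alpha$ and \eqref{KS}, and changes $w$ only by a dilation and a constant factor. So we may assume $p_0=0$.

Take $Y=Y^*$. Then $q_0=p_1/m$, so $\tau=1+\alpha$. Since $\P(\pi(Y^*)\le y)\le y$, we have
\[
\E\bigl(Y^*/\sigma(Y^*)\bigr)^\beta\le\E\,\pi(Y^*)^{-\beta}\le(1-\beta)^{-1}\qquad\text{for all }\beta<1 .
\]
By Theorem \ref{imm} and \eqref{spine}, $xw(x)$ is locally in $B^s$ for every $s<2+\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Keep $Y=Y^*$, and fix $\chi\in C_c^\infty(0,\infty)$ and $s<s'<2+\alpha$. By \eqref{dec}, the conditional law $\mu_k$ of $m^n\cW$ given $\cZ_n=k$ does not depend on $n$. It is a dilation of the limit law of a process with additional ancestors, so $\sup_k\|\chi\mu_k\|_{B^{s'}}<\infty$. Also $\|\chi\mu_k\|_1\le C(\E e^{-W})^k$. Interpolation gives $\|\chi\mu_k\|_{B^s}\le Ce^{-ck}$.

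For $z<1$ the iterates $f_i(z)$ tend to zero geometrically, and hence
\[
\P(\cZ_n=k)\le z^{-k}\prod_{i=0}^nh(f_i(z))\le C_z\,z^{-k}q_0^n .
\]
Take $z>e^{-c}$ and sum over $k$. This shows that the functions $m^{(\alpha-1)n}w(x/m^n)$ are bounded in $B^s$ on compact subintervals of $(0,\infty)$. They converge to $x^{\alpha-1}V(x)$ by Theorem \ref{old}(b). Taking $s>2$, the convergence holds locally in $C^1$.
\end{proof}

\section{Proof of Theorem \ref{main}: A family of offspring laws}\label{family}

From now on $\alpha,s,u$ are as in part (b). Fix $r\in(1,11/10)$ with
\[
t:=1+\alpha+r<s .
\]
Choose an integer $A\ge10$ so large that
\[
\nu:=1+\frac{1+r}{2A}\qquad\text{satisfies}\qquad \lambda:=\frac{A(\nu-1)}{\nu}>1 .
\]
Note that $1<A(\nu-1)<r$. Put $\zeta=\frac13\min\{\lambda-1,s-t\}$, so that $\zeta<1/60$. Let $\eps>0$ be small in terms of $\alpha$ and $\zeta$. Put $K=\alpha+10$ and fix an integer $N\ge4K/\eps$.

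We first extend the target to $(0,\infty)$. For $\theta>0$ let
\[
\gamma(x)=x^\alpha e^{-\theta x}/\Gamma(1+\alpha)\quad(x>0),\qquad \hat\gamma(\xi)=(\theta-i\xi)^{-1-\alpha}.
\]

\begin{lem}\label{target}
There are $\theta>0$ and a nonnegative $v_0\in B^s$ with compact support in $(0,\infty)$ such that $v=\gamma+v_0$ satisfies
\[
v=xu\ \text{ on }I,\qquad \int v\,dx=\int\frac vx\,dx=1,\qquad \hat v(\xi)\ne0\ \text{ for all }\xi\in\R .
\]
Moreover, there are smooth functions $e_1,e_2$, supported in $\operatorname{supp}v_0\setminus I$, for which the vectors $(\int e_i,\int e_i/x)$ are linearly independent.
\end{lem}

\begin{proof}
For large $\theta$ we have $\gamma<xu$ on $I$, and both integrals of $\gamma$ are small. Extend $xu-\gamma$ and cut it off close to $I$, keeping it nonnegative and keeping both integrals of $v$ below one. Take nonnegative bumps $e_1$ near zero and $e_2$ far to the right. The ratio $\int e_i\big/\int e_i/x$ is then as small as we wish for $e_1$ and as large as we wish for $e_2$. So a combination with positive coefficients makes up both deficits.

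Since $\hat v_0(\xi)=O(|\xi|^{-s})$, there is a compact set $\Xi\subset\R\setminus\{0\}$ outside which $|\hat v(\xi)|\ge c(1+|\xi|)^{-1-\alpha}$. Let $O$ be an open interval, disjoint from $I$, on which $v_0$ is bounded below by a positive constant. For $\xi\neq0$, the functions $1$, $1/x$, $\cos\xi x$, $\sin\xi x$ are linearly independent on $O$. By compactness there are finitely many real $b_i\in C_c^\infty(O)$ with $\int b_i=\int b_i/x=0$ such that the $\hat b_i(\xi)$ span $\mathbb C$ over $\R$ for each $\xi$ near $\Xi$.

The map $(\xi,c)\mapsto\hat v(\xi)+\sum c_i\hat b_i(\xi)$ is therefore a submersion there. Its zero set has codimension two, so its projection on the $c$ variable is a null set. Add $\sum c_ib_i$ to $v_0$, with $c$ small and outside this null set.
\end{proof}

Choose $\chi_1\in C_c^\infty(0,\infty)$ equal to $1$ on $I$. Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $\operatorname{supp}v_0\cup\operatorname{supp}\chi_1$. Let $J=[a_0,b_0]\subset(0,\infty)$ contain $\operatorname{supp}\chi$ in its interior.

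Let $m=2^{Aj_0}$, where the integer $j_0$ will be large. For $j\ge0$ set
\[
n(j)=\max\{1,\lceil j/j_0\rceil\},\qquad \kappa_j=m^{n(j)},\qquad
\eta_j=\begin{cases}C_02^{-jt},&j\le j_0,\\ 2^{-jr},&j>j_0.\end{cases}
\]
Thus $\kappa_j/m\le2^{Aj}\le\kappa_j$, and $\kappa_j\ge m^2$ for $j>j_0$. Define $\gamma_k$ by
\[
G_*(z)=\sum_{k\ge0}\gamma_kz^k=\bigl(\theta+(m-\theta)(1-z)\bigr)^{-1-\alpha}.
\]
Then $\gamma_0=m^{-1-\alpha}$, and $m\gamma_k/\gamma(k/m)\to1$ as $m\to\infty$, uniformly for $k/m$ in compact subsets of $(0,\infty)$.

Consider sequences $\Lambda=(\Lambda_j)_{j\ge0}$ of real continuous functions supported in $J$, and put
\[
\Lambda^-=\sum_{j\le j_0}\Lambda_j,\qquad \Lambda^+=\sum_{j>j_0}\Lambda_j,\qquad
q_k=\gamma_k+\sum_{j\ge0}\kappa_j^{-1}\Lambda_j(k/\kappa_j).
\]
Let $\cC_m$ be the set of those $\Lambda$ for which
\begin{gather}
\|\Lambda_j^{(i)}\|_1\le2^{ji}\eta_j\quad(0\le i\le N+1),\qquad \Lambda_j\ge0\quad(j>j_0),\label{c1}\\
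\|\Lambda^--v_0\|_\infty\le\eps_0,\qquad \sum_kq_k=1,\qquad \sum_k\frac{mq_k}{k+1}=1.\label{c2}
\end{gather}
This set is convex, and it is compact in the product of the uniform topologies.

The constant $C_0$ is specified in Section \ref{fixed}; it depends only on $v_0,\chi,e_1,e_2,N$ and the exponents. After $C_0$ we choose $\eps_0$ small, and finally $m$ large. Constants in $\lesssim$ and $\asymp$ do not depend on $m$, on $\Lambda\in\cC_m$, or on running indices. The term $o(1)$ refers to $m\to\infty$, uniformly in $\Lambda$.

If $\eps_0\le\frac14\min_J\gamma$, then $q_k\ge\gamma_k/2$. Hence
\[
p_0=0,\qquad p_{k+1}=mq_k/(k+1)
\]
defines an offspring law with mean $m$ and $p_1=m^{-\alpha}$, and $(q_k)$ is the law of its $Y^*$. The notation of \eqref{spine} now refers to this offspring law. We write
\[
d(\xi)=\min(|\xi|,1),\qquad D=\xi\,\frac{d}{d\xi},\qquad E_1=w^*-\gamma-\Lambda^--w^**\Lambda^+ .
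\]

\begin{lem}\label{unif}
For $\Lambda\in\cC_m$, condition \eqref{KS} holds, and so do the following statements.

\textup{(i)} $\E T_1^{\nu-1}+\E(W^*)^{\nu-1}\lesssim1$ and $\E|S(k)-k|^\nu\lesssim k$.

\textup{(ii)} $E_1\to0$ in the sense of distributions as $m\to\infty$, uniformly in $\Lambda$.

\textup{(iii)} $|1-\varphi(\xi)|\asymp d(\xi)$.

\textup{(iv)} $(1+|\xi|)^{-1-\alpha-\eps}\lesssim|\psi(\xi)|\lesssim(1+|\xi|)^{-1-\alpha+\eps}$.

\textup{(v)} $\psi$ is $C^1$ away from zero, $|D\psi|\lesssim|\psi|\log(2+|\xi|)$, and $|D\varphi|+|D^2\varphi|\lesssim d(\xi)$.
\end{lem}

\begin{proof}
(i) By \eqref{c1}, $\sum_k\kappa_j^{-1}|\Lambda_j(k/\kappa_j)|\le2\eta_j$. Hence
\[
\E(Y^*/m)^{\nu-1}\lesssim1+\sum_{j>j_0}2^{-jr}2^{jA(\nu-1)}\lesssim1 .
\]
In particular $\E X^\nu<\infty$. Jensen's inequality gives $\E T_n^{\nu-1}\lesssim m^{(1-n)(\nu-1)}$. By subadditivity, $\E W^\nu=\E(W^*)^{\nu-1}\lesssim1$. The last bound in (i) is the von Bahr--Esseen inequality \cite{vBE}.

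(ii) We have $\|\Lambda^+\|_1=o(1)$ and $\|(\Lambda^-)'\|_1\lesssim1$. So the law of $Y^*/m$ is within $o(1)$ of $(\gamma+\Lambda^-)\,dx$ in the bounded Lipschitz metric. By (i), the same is true for the laws of $T_1$ and of $W^*$.

(iii) By (i), $|\varphi(\xi)-1-i\xi|\lesssim|\xi|^\nu$. Thus $|1-\varphi(\xi)|\ge|\xi|/2$ for $|\xi|\le\xi_0$, with $\xi_0>0$ independent of $m$. Consider
\[
f_*(z)=m\int_0^zG_*=\frac{m}{\alpha(m-\theta)}\Bigl[\bigl(\theta+(m-\theta)(1-z)\bigr)^{-\alpha}-m^{-\alpha}\Bigr].
\]
The series $f-f_*/2$ has nonnegative coefficients. If $|z|\le1$ and $m|1-z|\ge\xi_0/2$, then $|f_*(z)|\le f_*(1)-c$, because $\operatorname{Re}(1-z)\ge0$. Hence $|f(z)|\le1-c/2$ for such $z$. This gives $|\varphi(\xi)|\le1-c/2$ for $\xi_0\le|\xi|\le m\xi_0$. The bound extends to larger $|\xi|$ because $|\varphi(m\xi)|\le|\varphi(\xi)|$.

(iv) Write $h=G_*+\sum_jG_j$, where $G_j(z)=\sum_k\kappa_j^{-1}\Lambda_j(k/\kappa_j)z^k$. Let $|z|\le1$ and $i=0,1,2$. Direct differentiation for $G_*$, and $N$ summations by parts for $G_j$, give
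\begin{equation}\label{G}
\begin{aligned}
|G_*^{(i)}(z)|&\asymp m^i(1+m|1-z|)^{-1-\alpha-i},\\
|G_j^{(i)}(z)|&\lesssim\kappa_j^i\eta_j(1+2^{-j}\kappa_j|1-z|)^{-N}.
\end{aligned}
\end{equation}
For $0\le d\le2$ we also have
\begin{equation}\label{sums}
\sum_j\frac{\eta_j}{(1+2^{-j}\kappa_jd)^N}\lesssim(1+md)^{-t},\qquad
\sum_j\frac{\eta_j(1+\kappa_jd)}{(1+2^{-j}\kappa_jd)^N}\lesssim(1+md)^{-1-\alpha}.
\end{equation}
For $j\le j_0$, use $\kappa_j=m$ and $t>2+\alpha$. For $j>j_0$, use $2^{-j}\kappa_j\ge m$ and $\sum_j2^j\eta_j\lesssim1$. We claim that
\begin{equation}\label{hphi}
|h(\varphi(\xi))|\asymp(1+md(\xi))^{-1-\alpha}.
\end{equation}
The upper bound follows from (iii), \eqref{G} and \eqref{sums}. These also show that $G_*$ dominates once $md(\xi)$ exceeds a constant $R$, which does not depend on $\eps_0$. For $md(\xi)\le R$, the proof of (ii) gives
\[
|h(\varphi(\xi))-\hat v(m\xi)|=|\E e^{im\xi T_1}-\hat v(m\xi)|\le\eps_0|J|+o(1).
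\]
Since $\hat v$ has no real zeros, \eqref{hphi} follows if $\eps_0$ is small.

By (i), $|1-h(\varphi(\xi/m^n))|\lesssim(|\xi|m^{1-n})^{\nu-1}$. So the factors in \eqref{spine} with $m^{n-2}\ge|\xi|$ have a product of modulus between $1/2$ and $1$. There are at most $2+\log^+|\xi|/\log m$ other factors. By \eqref{hphi}, their product has modulus $(1+|\xi|)^{-1-\alpha}$, up to a bounded multiplicative error for each factor. For large $m$ this proves (iv).

(v) By (iv), $|D\varphi|=|\xi\psi|\lesssim d(\xi)$. By \eqref{G}--\eqref{hphi}, each factor in \eqref{spine} has a bounded logarithmic $D$-derivative. Put $d=d(\xi/m^n)$. If $md\le1$, that derivative is at most a constant times
\[
md+\sum_j2^j\eta_j\,y_j(1+y_j)^{-N},\qquad y_j=2^{-j}\kappa_jd .
\]
As $d$ decreases geometrically in $n$, these bounds have a bounded sum over such $n$. The series converges locally uniformly for $\xi\ne0$. The remaining factors number $O(\log(2+|\xi|))$. This proves the assertions on $\psi$. The bound on $D^2\varphi$ follows from $\varphi'=i\psi$ and $\eps<\alpha$.
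\end{proof}

\section{Proof of Theorem \ref{main}: The linear approximation}\label{linear}

The next lemma says that, on $J$, the error $E_1$ is smoother than the terms that we control.

\begin{lem}\label{key}
For $\Lambda\in\cC_m$ and all $l\ge0$, we have $\|\Delta_lE_1\|_{L^1(J)}\lesssim2^{-l(t+2\zeta)}$.
\end{lem}

We shall use a standard consequence of the Cauchy--Schwarz inequality and Plancherel's theorem. Let $\hat\mu$ be supported in $\{1/4\le\delta|\xi|\le4\}$, and let $M_i=\max_{i'\le i}\sup|D^{i'}\hat\mu|$. Then
\begin{equation}\label{ker}
\|\mu\|_1\lesssim M_1,\qquad |\mu|(\{|x|>y\})\lesssim M_i(\delta/y)^{i-1/2}\quad(i=1,2).
\end{equation}

\begin{proof}[Proof of Lemma \ref{key}]
Since $\|E_1\|_1\lesssim1$, we may assume that $l$ is large. Put $\delta=2^{-l}$. In an exponent $C\eps$, the constant $C$ depends only on $\alpha$. Powers of $l$ are absorbed in $\delta^{-\eps}$.

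\medskip\noindent\emph{Step 1: two norms.}
Let $\Omega=\{1/2\le\delta|\xi|\le2\}$ and
\[
\omega(x)=\delta^{-\frac65\min(2|x|/a_0,\,1)} .
\]
For a function $F$ on $\Omega$, let $\|F\|$ and $\|F\|_\omega$ be the infima of $\|\mu\|_1$ and of $\int\omega\,d|\mu|$ over measures with $\hat\mu=F$ on $\Omega$. Since $\omega(x+y)\le\omega(x)\omega(y)$, both are Banach algebra norms. Also $\|F\|\le\|F\|_\omega$. If $\hat\mu=F$ on $\Omega$, then
\begin{equation}\label{n1}
\|\Delta_l\mu\|_{L^1(J)}\lesssim\min\{\|F\|,\ \delta^{6/5}\|F\|_\omega\}.
\end{equation}
The weight is bounded on $|x|\le1/l$. So \eqref{ker}, applied after a smooth cutoff, gives
\begin{equation}\label{n2}
\|F\|_\omega\lesssim M_1+\delta^{1/4}M_2,
\end{equation}
where $M_i$ now refers to $F$ on $\{1/4\le\delta|\xi|\le4\}$. Convolution with a smooth kernel of width $\delta$ shows that, for any random variables $U,U'$,
\begin{equation}\label{n3}
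\|\E e^{i\xi U}-\E e^{i\xi U'}\|\lesssim\E\min(1,|U-U'|/\delta).
\end{equation}

\medskip\noindent\emph{Step 2: sorting the terms.}
For $n\ge1$ and $j\ge0$ put
\begin{gather*}
h_n=h(\varphi(\xi/m^n)),\qquad G_{jn}=G_j(\varphi(\xi/m^n)),\qquad x_{jn}=\kappa_j/m^n,\\
d_n=\min\{1,(\delta m^n)^{-1}\},\qquad L_{jn}=\kappa_jd_n,\qquad s_n=(1+md_n)^{-1-\alpha}\gtrsim\delta^{1+\alpha}.
\end{gather*}
The function $G_{jn}$ is the Fourier transform of the measure
\begin{equation}\label{meas}
\sum_k\kappa_j^{-1}\Lambda_j(k/\kappa_j)\,\P\bigl(S(k)/m^n\in\cdot\,\bigr),
\end{equation}
whose total variation is at most $2\eta_j$. By \eqref{G}, Lemma \ref{unif}(iii),(v) and \eqref{n2},
\begin{equation}\label{Gjn}
\|G_{jn}\|_\omega\lesssim\eta_j\bigl(1+L_{jn}+\delta^{1/4}L_{jn}^2\bigr)(1+2^{-j}L_{jn})^{-N}.
\end{equation}
Call the pair $(j,n)$
\begin{itemize}
\item \emph{near} if $L_{jn}\le\delta^{-1/4}$;
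\item \emph{active} if it is not near, $j<Kl$ and $2^j\ge\delta^\eps L_{jn}$;
\item \emph{negligible} otherwise.
\end{itemize}
For each $j$, at most $n(j)+l$ pairs are not near. In particular there are $O(l^2)$ active pairs. For negligible pairs, use \eqref{Gjn} if $j<Kl$, and the bound $2\delta^{-6/5}\eta_j$ from \eqref{meas} if $j\ge Kl$. By the choice of $K$ and $N$,
\begin{equation}\label{negl}
\sum_{\text{negligible}}\|G_{jn}\|_\omega\lesssim\delta^{\alpha+8}.
\end{equation}

Let $(j,n)$ be active. Then $2^j>\delta^{\eps-1/4}\ge\delta^{-\eps}$, so $L_{jn}\le4^j\le\kappa_j^{1/5}$. Hence $d_n<1$ and $L_{jn}=x_{jn}/\delta$. If $j\le j_0$, then $md_n=L_{jn}$. If $j>j_0$, then
\begin{equation}\label{deep}
m^{1-n}/\delta=md_n\le\kappa_j^{-1/4},\qquad s_n\asymp1 .
\end{equation}
In both cases,
\begin{equation}\label{act}
2^{-j}\le\delta^{1-\eps}/x_{jn},\qquad \eta_j\lesssim\delta^{-C\eps}(\delta/x_{jn})^r\,s_n .
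\end{equation}

The number $x_{jn}$ is an integer power of $m$. Call an active pair \emph{inner} if $x_{jn}\le1/m$, and \emph{outer} if $x_{jn}\ge1$. Let $(j,n)$ be inner and $k\in\kappa_jJ$. For large $m$, Lemma \ref{unif}(i) gives
\[
\P\bigl(S(k)/m^n>a_0/20\bigr)\lesssim x_{jn}^\nu\kappa_j^{1-\nu}\le x_{jn}2^{-j}\le\delta^{1-\eps}.
\]
We have $\omega\le\delta^{-1/8}$ on $[0,a_0/20]$, and $\delta/x_{jn}<\delta^{1/4}$. So \eqref{meas} and \eqref{act} yield
\begin{equation}\label{inner}
\|G_{jn}\|_\omega\lesssim\eta_j\bigl(\delta^{-1/8}+\delta^{-1/5-\eps}\bigr)\lesssim\delta^{1/20-C\eps}s_n .
\end{equation}

\medskip\noindent\emph{Step 3: removing the outer terms.}
Write $h_n=R_n+H_n$, where $H_n$ is the sum of $G_{jn}$ over the outer pairs $(j,n)$. Let $n_*$ be the largest $n$ with $m^{n-1}\le1/\delta$.

For $n\le n_*$ we have $\|R_n\|_\omega\lesssim s_n$. Indeed, the $G_*$ term is bounded by \eqref{G} and \eqref{n2}. The near terms are bounded by \eqref{Gjn} and \eqref{sums}, and the others by \eqref{negl} and \eqref{inner}.

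For $n>n_*$ we subtract $1=G_*(1)+\sum_jG_j(1)$ term by term. The $G_*$ difference has $\omega$-norm $O(md_n)$. For a near pair, \eqref{G} and \eqref{n2} give
\[
\|G_{jn}-G_j(1)\|_\omega\lesssim\eta_j\min(1,L_{jn})+\eta_jL_{jn}(1+2^{-j}L_{jn})^{-N}.
\]
For any other pair, $|G_j(1)|\le2\eta_j=2\eta_j\min(1,L_{jn})$. Now $L_{jn}$ decreases geometrically for $n>n_*$, and $L_{jn}<m^{n(j)-(n-n_*)}$. Together with \eqref{negl} and \eqref{inner}, this gives
\[
\sum_{n>n_*}\|R_n-1\|_\omega\lesssim1+\sum_j\eta_j\bigl(n(j)+2^j\bigr)\lesssim1 .
\]

Set $k_n=C's_n$ for $n\le n_*$, with a suitable constant $C'$, and $k_n=1+\|R_n-1\|_\omega$ for $n>n_*$. Then $\|R_n\|_\omega\le k_n$ and $k_n\gtrsim s_n$. We have $\prod_{n\le n_*}md_n=1/\delta$ and $n_*\le1+\log_m(1/\delta)$. Using also \eqref{act}, we get, for large $m$,
\begin{equation}\label{prod}
\prod_nk_n\lesssim\delta^{1+\alpha-\eps},\qquad \sum_n\|H_n\|/k_n\lesssim\delta^{r-C\eps}.
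\end{equation}
Expanding $\psi=\prod_n(R_n+H_n)$ gives
\begin{equation}\label{exp}
\psi=\prod_nR_n+\sum_{(j,n)\text{ outer}}G_{jn}\prod_{n'\ne n}h_{n'}+Q,\qquad \|Q\|\lesssim\delta^{t+r-C\eps}.
\end{equation}
Here $Q$ collects terms with at least two factors $H_n$. By \eqref{n1}, the first product contributes $O(\delta^{1+\alpha+6/5-\eps})=O(\delta^{t+1/10-\eps})$ on $J$.

\medskip\noindent\emph{Step 4: the outer terms.}
Let $(j,n)$ be outer, so that $2^j\ge\delta^{\eps-1}$. In \eqref{meas}, replace $S(k)$ by $k$. By \eqref{n3}, Lemma \ref{unif}(i) and \eqref{act}, the error in $\|\cdot\|$ is at most a constant times
\[
\eta_j\,x_{jn}\kappa_j^{1/\nu-1}/\delta\le\eta_j\,x_{jn}2^{-j\lambda}/\delta\le\eta_j\,\delta^{\lambda-1-C\eps}.
\]
Replacing the sum over $k$ by an integral costs $O(\eta_j(2^j+L_{jn})/\kappa_j)$, which is smaller. Hence
\begin{equation}\label{repl}
\|G_{jn}-\hat\Lambda_j(x_{jn}\xi)\|\lesssim\eta_j\,\delta^{3\zeta-C\eps}.
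\end{equation}

Suppose first that $j\le j_0$. Then $n=1$, $x_{jn}=1$, $\eta_j\lesssim\delta^{t-C\eps}$ and $m\ge2^{Aj}\ge\delta^{-A/2}$. The product of the other factors is $\psi(\xi/m)$. By \eqref{n3},
\[
\|\psi(\xi/m)-1\|\lesssim(m\delta)^{1-\nu}\le\delta^{2/5}.
\]
Suppose next that $j>j_0$. Then $\eta_j\lesssim\delta^{r-C\eps}$, and \eqref{n3} and \eqref{deep} give
\[
\|h_n-1\|\lesssim\kappa_j^{-(\nu-1)/4}\le2^{-j/4}\le\delta^{1/5}.
\]
By \eqref{prod}, the product $\prod_{n'\ne n}h_{n'}$ has norm $O(\delta^{1+\alpha-\eps})$. It therefore differs from $\psi$ by $O(\delta^{1+\alpha+1/5-\eps})$.

Consequently, up to an error $O(\delta^{t+3\zeta-C\eps})$ in $\|\cdot\|$, the sum in \eqref{exp} equals
\[
\sum_{\substack{(j,1)\text{ outer}\\ j\le j_0}}\hat\Lambda_j(\xi)+\psi(\xi)\sum_{\substack{(j,n)\text{ outer}\\ j>j_0}}\hat\Lambda_j(x_{jn}\xi).
\]
If $x_{jn}\ge m$, the dilated function $\Lambda_j$ is supported at distance at least one from $J$. By \eqref{ker} and Lemma \ref{unif}(iv),(v), such terms contribute $O(\delta^{t+1/2-C\eps})$ on $J$.

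The remaining terms have $n=n(j)$. They are terms of the Fourier transform of $\Lambda^-+w^**\Lambda^+$. If an index $j$ is missing from them, then either $j\ge Kl$ or $2^j\le\delta^{\eps-1}$, because $L_{j,n(j)}=\min(\kappa_j,1/\delta)$. In the second case $\|\Delta_l\Lambda_j\|_1\lesssim\eta_j\delta^{\eps N}$. So the missing indices contribute $O(\delta^K)$ in total.

Finally, $\gamma$ is smooth on $(0,\infty)$, so $\|\Delta_l\gamma\|_{L^1(J)}\lesssim\delta^K$. Every error is thus $O(\delta^{t+2\zeta})$ when $\eps$ is small.
\end{proof}

By Lemmas \ref{loc} and \ref{key}, $\chi_1E_1$ is bounded in $B^{t+2\zeta}$. Lemma \ref{unif}(ii) and the compact embedding now give
\begin{equation}\label{E1}
\sup_{\Lambda\in\cC_m}\|\chi_1E_1\|_{B^{t+\zeta}}\longrightarrow0\qquad\text{as }m\to\infty .
\end{equation}

\section{Proof of Theorem \ref{main}(b)}\label{fixed}

Let $\eps_1\in(0,1)$ be small compared with $\eps_0$, and let
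\[
\mathcal G=\{g:\ \operatorname{supp}g\subset\operatorname{supp}\chi_1,\ \|g\|_{B^{t+\zeta}}\le\eps_1\}.
\]
This is a convex compact subset of $L^1$. We define a map $(g,\Lambda)\mapsto(\tilde g,\tilde\Lambda)$ on $\mathcal G\times\cC_m$. Throughout, $\psi$, $w^*$ and $E_1$ are those of $\Lambda$, and $y=v_0+g$.

\medskip\noindent\emph{Deconvolution.}
For $j>j_0$, define the real function $U_j$ by $\hat U_j=\psi^{-1}\widehat{\Delta_jy}$. Thus $w^**U_j=\Delta_jy$. By \eqref{ker} and Lemma \ref{unif}(iv),(v), the multiplier $\psi^{-1}$, cut off to the $j$th frequency band, has a kernel of $L^1$ norm $O(2^{j(1+\alpha+2\eps)})$. Outside a fixed neighbourhood of zero this bound improves by a factor $2^{-j/2}$. Also, $\Delta_jy$ decays rapidly away from $\operatorname{supp}y$. Hence, for each $i\ge0$,
\begin{equation}\label{U}
\|(\chi U_j)^{(i)}\|_1\lesssim2^{j(i-r-\zeta/2)},\qquad
\|((1-\chi)U_j)^{(i)}\|_1\lesssim2^{j(i-r-\zeta/2-1/2)}.
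\end{equation}
In the same way, convolution with $w^*$ gains $1+\alpha-2\eps$ orders of Besov smoothness. Therefore
\begin{equation}\label{E2}
E_2:=-w^**\sum_{j>j_0}(1-\chi)U_j\qquad\text{satisfies}\qquad\|E_2\|_{B^{t+2\zeta}}=o(1).
\end{equation}

\medskip\noindent\emph{Positivity.}
For $j>j_0$ put $a_j=|\chi U_j|+2^{-j}|(\chi U_j)'|$ and
\[
P_j(x)=\sum_{k\ge j}2^k\int a_k(x')\,\vartheta\bigl(2^j(x-x')\bigr)\,dx' .
\]
Since $\vartheta(2^jx)\ge\vartheta(2^{j+1}x)$, we have
\[
P_j(x)-P_{j+1}(x)\ge2^j\int_{|x'-x|\le2^{-j}}a_j(x')\,dx'\ge|\chi U_j|(x).
\]
Because $r>1$, the bound \eqref{U} gives, for each $i\ge0$,
\begin{equation}\label{Pj}
\|P_j^{(i)}\|_1\lesssim2^{ji}\sum_{k\ge j}2^{k-j}\|a_k\|_1\lesssim2^{j(i-r-\zeta/2)} .
\end{equation}
Define
\[
\tilde\Lambda_j=\chi U_j+P_j-P_{j+1}\qquad(j>j_0).
\]
For large $m$ these functions are supported in $J$ and satisfy \eqref{c1}. With $P=w^**P_{j_0+1}$, telescoping gives
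\begin{equation}\label{high}
w^**\tilde\Lambda^+=\sum_{j>j_0}\Delta_jy+E_2+P .
\end{equation}

\medskip\noindent\emph{Low frequencies.}
Set
\[
\tilde\Lambda_j=\chi\Delta_j(y-P)\quad(j<j_0),\qquad
\tilde\Lambda_{j_0}=\chi\Bigl(\Delta_{j_0}y-\sum_{j\ge j_0}\Delta_jP\Bigr).
\]
Then add $c_1e_1+c_2e_2$ to $\tilde\Lambda_0$, with $c_1,c_2$ determined by the two linear equations in \eqref{c2}. We check the remaining conditions.

By \eqref{Pj}, for every fixed $i'$,
\[
\|\Delta_jP\|_1\lesssim2^{-j(1+\alpha-2\eps)}\,2^{-j_0(r+\zeta/2)}\min\{1,2^{(j_0-j)i'}\}.
\]
So the $P$ terms contribute $o(1)\,2^{j(i-t)}$ to $\|\tilde\Lambda_j^{(i)}\|_1$, and $\|P\|_\infty=o(1)$. Before the correction we thus have $\|\tilde\Lambda^--v_0\|_\infty\le C\eps_1+o(1)$.

The two sums in \eqref{c2} equal $\int(\gamma+\tilde\Lambda^-)+o(1)$ and $\int(\gamma+\tilde\Lambda^-)/x+o(1)$. By Lemma \ref{target}, the coefficients $c_1,c_2$ are uniquely determined and are at most $C\eps_1+o(1)$ in absolute value. Hence \eqref{c2} holds if $\eps_1$ is small and $m$ is large.

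The terms $\chi\Delta_jy$, and the correction with $|c_1|,|c_2|\le1$, satisfy the bounds in \eqref{c1} with a constant depending only on $v_0,\chi,e_1,e_2,N$ and the exponents. We take $C_0$ to be this constant plus one. Then $\tilde\Lambda\in\cC_m$. The same recipe with $g=P=0$ and $\tilde\Lambda_j=0$ for $j>j_0$ shows that $\cC_m$ is not empty.

Since $\chi=1$ and $e_1=e_2=0$ on $I$, equation \eqref{high} yields
\begin{equation}\label{design}
\gamma+\tilde\Lambda^-+w^**\tilde\Lambda^+=v+g+E_2\qquad\text{on }I .
\end{equation}

\medskip\noindent\emph{The fixed point.}
Put $\tilde g=-\chi_1(E_1+E_2)$. By \eqref{E1} and \eqref{E2}, $\tilde g\in\mathcal G$ for large $m$. Fix such an $m$.

The map is continuous. Indeed, if $\Lambda$ converges in $\cC_m$, the offspring laws converge, and the $\nu$th moments of $X$ and $W$ stay bounded. Every weak limit of the laws of $W$ has mean one and solves the limiting equation $\varphi(\xi)=f(\varphi(\xi/m))$, which has only one such solution. So $w^*$ converges weakly and $\psi$ converges locally uniformly. If $g$ also converges in $L^1$, then each $U_j$ converges uniformly with all its derivatives. The series above converge uniformly over $\mathcal G\times\cC_m$, so $\tilde\Lambda$ converges. Finally, $\tilde g$ converges in the sense of distributions and stays in the compact set $\mathcal G$. Hence it converges in $L^1$.

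The Schauder--Tychonoff theorem gives a fixed point $(g,\Lambda)$. There $g=-E_1-E_2$ on $I$. By the definition of $E_1$ and by \eqref{design},
\[
xw(x)=\gamma+\Lambda^-+w^**\Lambda^++E_1=v+g+E_2+E_1=v=xu(x)\qquad\text{on }I .
\]
The offspring law associated with $\Lambda$ has $p_0=0$, $p_1=m^{-\alpha}$ and $\E X^\nu<\infty$. This proves part (b), and with it Theorem \ref{main}. \qed

\end{document}
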